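# Selectable Heaps with Linear-Time Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a comparison-based heap that reports its $k$ smallest elements in $O(k)$ worst-case time. Insert, merge, and decrease-key take $O(1)$ amortized time, and the extraction or deletion of $k$ elements takes $O(k\log(n/k))$ amortized time. The previous best selection time compatible with these update bounds was $O(k\log(n/k))$, due to Sandlund and Zhang (SODA '22), who asked whether $O(k)$ is possible.

All bounds are optimal, and all are deterministic when comparisons are counted. On a word RAM, the running times are deterministic if heaps are never merged. With merges, the update times hold in expectation, or deterministically with an inverse-Ackermann factor on decrease-key alone.

## 1 Introduction

Two classical results on priority queues have been hard to combine. Fibonacci heaps [FT87] perform insert, merge, and decrease-key in constant amortized time, using nodes of logarithmic degree. Frederickson [Fre93] finds the $k$ smallest elements of a heap-ordered tree in $O(k)$ time, provided the degrees are bounded.

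Sandlund and Zhang [SZ22] showed that selection in a Fibonacci heap takes $O(k\log(n/k))$ amortized time, and that Brodal queues achieve this bound in the worst case. Here $\log x$ means $\max(1,\log_2x)$. They proved the bound optimal when the selected elements are also removed. For selection without removal, they asked whether $O(k)$ time can be reached with no loss in the other operations.

Linear-time selection was known only with a slower decrease-key. The priority queue within lazy search trees [SW20] selects in $O(k)$ amortized time but spends $O(\log\log n)$ on insert and decrease-key. The same update cost appears in the partition-based heaps of Brodal, Iacono, Rysgaard, and Wild [BIRW26]. Frederickson's algorithm applies to bottom-up skew heaps [ST86], which insert and merge in constant amortized time but have no constant-time decrease-key. The recent sync heap [BGK26] generalizes batched extraction and supports neither decrease-key nor merge.

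We use the interface of [SZ22]:

- `MakeHeap()`, `Insert(e)`, and `DecreaseKey(e, v)` have their usual meanings.
- `Merge(h₁, h₂)` replaces two heaps by their union.
- `SelectK(k)` returns the $k$ smallest elements, unordered, and leaves them in the heap.
- `Delete(e₁, …, e_k)` removes $k$ given elements.
- `ExtractK(k)` is `SelectK(k)` followed by `Delete` of the result.

Taking $k=1$ gives find-min, delete, and extract-min. As is standard for mergeable heaps [KST02], an operation receives pointers to its elements and to the heap containing them.

### 1.1 Results

Let $n$ be the current size of the heap operated on, and let $N$ be the total number of operations. We work on a word RAM with word size $w=\Omega(\log N)$. Keys can only be copied and compared.

**Theorem 1.1.** *There is a heap with the following bounds.*

| Operation | Cost |
|---|---|
| `MakeHeap`, `Insert`, `Merge`, `DecreaseKey` | $O(1)$ amortized |
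| `SelectK(k)` | $O(k)$ worst-case |
| `ExtractK(k)`, `Delete(e₁, …, e_k)` | $O(k\log(n/k))$ amortized |

1. *As bounds on comparisons, they hold deterministically.*
2. *As bounds on time, they hold with the amortized costs taken in expectation. Randomness affects neither the answers nor the time of `SelectK`.*
3. *As bounds on time, they hold deterministically if `Merge` is not used. If it is used, they hold deterministically except that `DecreaseKey` takes $O(\alpha(N))$ amortized time.*

The selection bound matches the output size. The extraction bound matches the lower bound of [SZ22, Section 2] for heaps with constant-time insertion. Since extraction is selection followed by deletion, the deletion bound cannot be improved either.

There are two ideas. The first removes the binary search from partition-based heaps. We keep elements in bags separated by pivots, but allow an element to sit in a bag that is too low. Selection stays fast as long as the number of elements misplaced below each pivot is proportional to the number of keys truly below it. An element whose key drops past a pivot therefore makes room for one more misplaced element there. We record this room in a forest over the bags, and later searches use it to stop early.

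The second idea supports merging. We compress the smaller heap into a few packets, each carrying a lower bound on its keys. Compression introduces error, and the difficulty is that one element may be decreased and recompressed many times. We regroup decreased elements according to the packet they left, which confines the new error to the thresholds they actually crossed.

### 1.2 Application to lazy search trees

The lazy search tree of [SZ22, Section 6] stores a constant fraction of a gap in a selectable heap at each queried boundary of the gap. Substituting the deterministic heap of Section 3 preserves its sorted-dictionary bounds in amortized form. Once a gap has been located, the $k$ elements of the gap nearest such a boundary can then be reported in $O(k)$ time without splitting it. If $k$ exceeds the size of the heap, the whole gap has $O(k)$ elements and ordinary selection suffices.

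### 1.3 Organization

Section 2 states the tools we use. Section 3 gives the heap without `Merge`. Section 4 develops the compressed representation, and Section 5 uses it to add `Merge`, assuming one lookup operation. Section 6 implements the lookup and completes the proof of Theorem 1.1. Section 7 concludes.

### 1.4 Corequisite reading

The proofs depend only on Section 2, but several ideas are borrowed. The bags, the rule for discarding pivots, and the potential on oversized bags are adapted from [SW20, BIRW26]. Linking trees in pairs resembles a pass of the pairing heap [FSST86]. Locating an element by a timestamp and a fusion node follows [HHR+24]. Packets recall the item lists of soft heaps [Cha00], and we combine them by the merge-and-reduce method used for relative-error quantile summaries [ZW07, CKL+21].

## 2 Heap-ordered tree selection and other tools

We treat all key values ever assigned as distinct real numbers. Ties are broken by letting the later value be the smaller. We freely use linear-time selection [BFP+73] and standard word-parallel operations [FW93].

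For a rooted tree $T$, let $D(T,k)$ be the maximum total number of children of the nodes in a $k$-node subtree containing the root.

**Theorem 2.1** ([KKZZ19]). *The $k$ smallest items of a heap-ordered tree $T$ can be found deterministically in $O(D(T,3k))$ time, accessing $T$ only through its root and the children of nodes already reached.*

Suppose we have at most $k$ nondecreasing sequences, each readable from left to right in constant time per entry. Hanging them as paths below a dummy root, we can find their $5k$ smallest entries in $O(k)$ time.

**Theorem 2.2** ([PT14]). *A set of $w^{O(1)}$ word-sized integers, with attached pointers, supports insertion, deletion, predecessor, and successor in deterministic constant time.*

We call this structure a *fusion set*.

**Theorem 2.3** ([Tar75, TvL84]). *Union-find with union by rank and path compression serves $f$ finds and any unions on $q$ nodes in $O(q+f\alpha(f+q,q))$ time. The time is also $O(f+q\log^*q)$.*

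## 3 Selection without merge

This section describes the *base heap*. It has pivots $-\infty=p_0<p_1<\dots<p_L<p_{L+1}=+\infty$ and bags $B_0,\dots,B_L$. A bag is an unsorted doubly linked list with a size field. Every key in $B_i$ is at least $p_i$, but need not be less than $p_{i+1}$. Define
$$W_i=|B_0|+\dots+|B_{i-1}|,\qquad R_i=\#\{\text{keys less than }p_i\}.$$
Note that $R_i\le W_i$.

The bags are the leaves, in order, of a forest of full binary trees. A node *covers* $p_i$ if both $B_{i-1}$ and $B_i$ descend from it. Let $H_i$ be the number of nodes covering $p_i$. Each finite pivot also stores an integer *debt* $D_i\ge0$, and we put $D_0=D_{L+1}=0$. Between operations we maintain the following for all $i$.

- **I1:** $W_i+H_i\le 2R_i+D_i$.
- **I2:** $D_i\le W_i/2$.
- **I3:** $|B_i|\le 32(W_i+1)$.

At any index where I1 and I2 hold,
$$W_i\le4R_i\qquad\text{and}\qquad H_i\le 2W_i.\tag{1}$$
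Call $B_i$ *overfull* if $|B_i|>16(W_i+1)$. An empty heap consists of one empty bag.

**Navigation.** There will always be $O(w)$ bags. The bag sequence changes in only two ways: a prefix is replaced by new bags, or a bag is appended to its left neighbor.

Give the bags integer labels that decrease from left to right. The bags of a new prefix receive labels larger than all earlier ones, and a concatenation keeps the left label. An element records the label of the bag in which it was last individually placed. Its current bag is then the one with the smallest surviving label that is at least the recorded label.

We keep three fusion sets, holding the labels of all bags, of the nonempty bags, and of the leftmost leaves of the trees. Each tree node points to its leftmost leaf. In constant time we can now find the bag of an element, the tree of a bag, a neighboring tree, or the next nonempty bag. We can also delete a root or link two adjacent trees under a new root in constant time.

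**Lemma 3.1.** *Given I1–I3, `SelectK(k)` takes $O(k)$ worst-case time.*

*Proof.* Collect nonempty bags from the left until at least $4k$ elements have been collected or none remain. If $B_j$ is the last bag taken, then $W_j<4k$, so $W_{j+1}=O(k)$ by I3. Either we have every element, or $R_{j+1}\ge k$ by (1). In both cases the collected bags contain the $k$ smallest elements, and linear-time selection finds them. ∎

The updates use two subroutines.

**Rebuild($j$).** This is called only when I1 and I2 hold at $j+1$. First delete every internal node that has a descendant among $B_0,\dots,B_j$. At most $j$ of these nodes have all their leaves in this prefix, and the others cover $p_{j+1}$.

Let $X=B_0\cup\dots\cup B_j$, and let $Y$ consist of the elements of $X$ with keys below $p_{j+1}$. By (1), $|X|\le4|Y|$. Replace $p_1,\dots,p_j$ by the keys of ranks $2^{i-1}+1$ in $Y$, for $i=1,2,\dots$, each with debt zero. Put each element of $Y$ in its correct new bag, and put $X\setminus Y$ in the last new bag. Each new bag forms a tree by itself. Selecting the pivots from largest to smallest gives a total time of $O(|X|+j+1)$.

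The $i$th new pivot has $W_i=R_i=2^{i-1}$ and $H_i=0$, so it satisfies I1 and I2. At surviving pivots, $W$, $R$, and $D$ are unchanged and $H$ does not increase. Every new bag satisfies
$$|B_i|\le7(W_i+1).\tag{2}$$
Only the last new bag needs checking. If its index is $i\ge1$, then $|Y|\le2W_i$, so its size is $|X|-W_i\le7W_i$. If its index is $0$, then $|Y|\le1$ and its size is at most $4$.

**Prune.** Delete all internal nodes and scan the bags from the left. While $|B_i|+|B_{i+1}|\le7(W_i+1)$, append $B_{i+1}$ to $B_i$ and discard $p_{i+1}$ with its debt. This takes $O(L+1)$ time and preserves I1 and I2. Concatenated bags satisfy (2). Afterwards
$$W_{i+2}+1>8(W_i+1)\qquad(0\le i<L),\tag{3}$$
so there are $O(\log n)$ bags. We may assume $w$ is large enough that this number is at most $w$.

We call Prune whenever Rebuild leaves more than $2w$ bags. Since Rebuild creates $O(\log n)$ bags, their number stays $O(w)$.

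**Theorem 3.2.** *The base heap deterministically supports `SelectK(k)` in $O(k)$ worst-case time, `Insert` and `DecreaseKey` in $O(1)$ amortized time, and the deletion of $k$ elements in $O(k\log(n/k))$ amortized time.*

*Proof.* We describe the updates and verify the invariants, and then bound the time.

*Decrease-key and insert.* Suppose the key of $x\in B_s$ is decreased. Let $T_0$ be the tree containing $B_s$, and let $T_1,T_2,\dots$ be the trees to its left, nearest first.

1. Examine $T_0,T_1,\dots$ until reaching a tree $T_r$ whose leaves $B_a,\dots,B_b$ satisfy $p_a\le\operatorname{key}(x)$.
2. Move $x$ to $B_a$. If $a<b$, delete the root of $T_r$.
3. Link $T_1,\dots,T_{r-1}$ in adjacent pairs, leaving at most one unpaired.

An insertion is treated as the decrease of an infinite key in $B_L$.

No $W_i$ decreases, so I2 is preserved. For I1, observe that $W_i$ grows by one exactly when $a<i\le s$. If also $i\le b$, the deleted root covered $p_i$, so $H_i$ falls by one. If instead $b<i\le s$, then
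$$\text{new key}<p_{b+1}\le p_i\le p_s\le\text{old key},$$
so $R_i$ grows by one. The nodes created in step 3 cover only pivots of this second kind, each at most once. At such a pivot the left side of I1 grows by at most two and the right side grows by two. Hence I1 is preserved.

To maintain I3, count this update as an *arrival* at $B_a$. When a bag of size $z$ is created, concatenated, or found not to be overfull, schedule its next inspection after $z+1$ arrivals. To inspect $B_a$, add up the sizes of the nonempty bags to its left, stopping early if the sum reaches $|B_a|$. This decides whether $B_a$ is overfull in $O(z+1)$ time, which is $O(1)$ per arrival. If it is overfull, call Rebuild($a$).

Between inspections the bag has at most $2z$ elements. The value $W_i$ at a surviving pivot falls only during a deletion, and every deletion will inspect all bags. Thus I3 holds.

*Delete.* Call Prune and remove the $k$ elements. For $1\le i\le L$, let $\delta_i$ be the resulting drop in $W_i$, and add $\delta_i$ to $D_i$. Since $R_i$ drops by at most $\delta_i$, I1 is preserved.

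Compute all $W_i$. If there is an index $j$ at which I2 fails or $B_j$ is overfull, call Rebuild on the largest such $j$. Then restart all inspection schedules. All invariants now hold. Apart from Prune and Rebuild, the time is $O(k+\log n)$.

*Amortization.* Let $\tau$ be the number of trees, $\ell$ the number of bags, and $G_i=\max\{0,|B_i|-7(W_i+1)\}$. We use the potential
$$\Phi=\tau+3\ell+238\sum_i(G_i+D_i).$$
Choose the unit of time so that steps 1–3 cost at most $1+r/2$, Prune costs at most $\ell$, and Rebuild($j$) costs at most $|X|+j+1$.

Steps 1–3 change $\tau$ by at most $2-r/2$ and increase $\sum G_i$ by at most one. Their amortized cost is $O(1)$.

Prune does not increase $\sum(G_i+D_i)$. If it leaves $\ell'$ bags, its amortized cost is at most
$$\ell+\ell'+3(\ell'-\ell)=4\ell'-2\ell.$$
This is always at most $O(\log n)$, and it is negative when $\ell>2w$.

Rebuild($j$) creates at most $|X|+1$ bags and exposes at most $H_{j+1}\le2|X|$ trees to their right. It therefore increases $\tau$ by at most $3|X|$ and $\ell$ by at most $|X|-j$. Its cost plus the change in $\tau+3\ell$ is at most $7(|X|+1)$. It also removes $G_j+D_j$ from the sum and, by (2), adds nothing to it. There are two reasons for the call.

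- If $B_j$ is overfull, then $G_j\ge(|B_j|+W_j+1)/2=(|X|+1)/2$.
- Otherwise I2 fails at $j$, and $|X|+1\le17(W_j+1)\le34D_j$.

Since $238=7\cdot34$, the amortized cost of Rebuild is at most zero.

Finally, removing $k$ elements increases $G_i+D_i$ by at most $8\delta_i\le8\min(k,W_i)$, where $W_i$ is measured just after Prune. By (3), the indices with $W_i\le k$ contribute $O(k)$ in total, and there are $O(\log(n/k))$ other indices. Since also $\log n=O(k\log(n/k))$, the deletion bound follows. ∎

## 4 Archives

We cannot afford to reinsert every element of a heap that is merged away. We store most of them in a form that can be combined in polylogarithmic time.

An *archive of class $c$* has at most $2^c$ *members*, each with an *archived key*. The members are partitioned into nonempty *packets*. A packet $P$ is a doubly linked list with a size field, a *floor* $\varphi(P)$ no larger than any archived key in $P$, and a *discount* $u(P)\in[1/2,1]$. Packets are sorted by floor, and listing their members in this order assigns *positions* $1,2,\dots$ to the members.

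For a real threshold $t$, define the following in terms of archived keys:
$$R(t)=\#\{x:\operatorname{key}(x)<t\},\qquad W(t)=\sum_{\varphi(P)<t}|P|,$$
$$F_P(t)=\#\{x\in P:\varphi(P)<t\le\operatorname{key}(x)\},\qquad E(t)=\sum_Pu(P)F_P(t).$$
Thus $W(t)=R(t)+\sum_PF_P(t)$.

Put $\varepsilon_c=1/(20(c+1)^2)$, $\lambda_0=1$, and $\lambda_{c+1}=\lambda_c+9\varepsilon_c$. Then $1\le\lambda_c<2$ for all $c$. We require two properties.

- **A1:** $E(t)\le\lambda_cR(t)$ for every $t$.
- **A2:** There are $O((c+1)^5)$ packets.

Because discounts are at least $1/2$, A1 implies
$$\sum_PF_P(t)\le4R(t)\qquad\text{and}\qquad W(t)\le5R(t).\tag{4}$$

A discount records that deletions have paid for part of a future split of the packet. Amortized times in this section use a sufficiently large constant multiple of the potential
$$\Pi=\sum_P(1-u(P))|P|.$$
We write $\operatorname{poly}(c)$ for $O((c+1)^{O(1)})$.

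**Lemma 4.1 (Split).** *A set of $s$ elements can be divided in $O(s)$ time into $O(\log s)$ packets, each with its minimum key as floor and with discount $1$, so that the following holds. If exactly $r$ of the keys are below $t$, then $\sum_PF_P(t)\le\frac14\min(r,s-r)$.*

*Proof.* Start with one block. Halve a block of size $b$ at its median whenever fewer than $4(b-1)$ of the $s$ elements precede it or fewer than $4(b-1)$ follow it. The final blocks are the packets.

If all blocks were halved $i$ times, each would have size $\lfloor s/2^i\rfloor$ or $\lceil s/2^i\rceil$. Only the first four and last four could satisfy the condition for halving. At most eight blocks are therefore halved at each depth, which gives the time and the number of packets.

For a given $t$, at most one packet has $F_P(t)>0$. If its size is $b$, then $F_P(t)\le b-1$. At least $4(b-1)$ elements lie on each side of it, so $\min(r,s-r)\ge4(b-1)$. ∎

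The next lemma applies a batch of updates with no increase in $\lambda_c$.

**Lemma 4.2 (Refresh).** *Take an archive of class $c$ with $n_0$ members that satisfies A1 and A2. Suppose we are given $a$ members whose keys are to be decreased and $d$ other members to be deleted, each with a pointer to its packet. These changes can be made in amortized time*
$$O(a+d\log(n_0/d))+\operatorname{poly}(c),$$
*leaving $\operatorname{poly}(c)$ packets that satisfy A1. The term in $d$ is zero when $d=0$.*

*Proof.* We handle the decreases first and the deletions second. After each stage we discard empty packets and sort the rest by floor. Each stage multiplies the number of packets by $O(c+1)$, so this takes $\operatorname{poly}(c)$ time.

*Decreases.* Update the archived keys. For each packet $P$, remove the set $S_P$ of members now below $\varphi(P)$, and Split it. This takes $O(a)$ time and does not increase $\Pi$ or any old $F_P(t)$.

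Fix $t$. If $t>\varphi(P)$, all keys of $S_P$ are below $t$, and its packets contribute nothing to $E(t)$. If $t\le\varphi(P)$, they contribute at most the number of members of $S_P$ now below $t$. Each of those members previously had key at least $\varphi(P)\ge t$, so it is newly counted in $R(t)$. Hence $E(t)$ grows by no more than $R(t)$ does, and A1 is preserved.

*Deletions.* Suppose $d>0$. Let $e(P)$ be the last position of packet $P$ before the deletions. The *head* consists of the packets with $e(P)\le10d$. Remove the deleted members, and then do the following.

1. Replace the head by a Split of its union.
2. Multiply the discount of every other packet $P$ by $1-5d/e(P)$. The result is at least $1/4$. If it is below $1/2$, replace $P$ by its Split.

Fix $t$, and use primes for the values after this stage. Suppose first that no packet outside the head has floor below $t$. Then only the packets made in step 1 contribute to $E'(t)$, and Lemma 4.1 gives $E'(t)\le R'(t)/4$.

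Otherwise every head packet has floor below $t$, and $W(t)>10d$. Let $\theta=1-5d/W(t)$, so $\theta>1/2$. We claim that every contribution to $E(t)$ shrinks to at most $\theta$ times its old value.

- Suppose the head had $z$ keys that were at least $t$. It contributed at least $z/2$, and it now contributes at most $z/4$.
- Any other packet with floor below $t$ has $e(P)\le W(t)$, so its discount is multiplied by at most $\theta$. If it is then split, it contributes at most $F_P(t)/4$. This is no more than its reduced discount times $F_P(t)$.
- A packet with floor at least $t$ contributes nothing, whether or not it is split.

This proves the claim. By (4), $\theta\le1-d/R(t)$, and therefore
$$E'(t)\le\theta\lambda_cR(t)\le\lambda_c(R(t)-d)\le\lambda_cR'(t).$$

The removals and step 1 take $O(d)$ time and do not increase $\Pi$. Reducing the discounts increases $\Pi$ by at most
$$\sum_{e(P)>10d}|P|\,\frac{5d}{e(P)}\le\sum_{i=1}^{n_0}\min\Bigl(1,\frac{5d}{i}\Bigr)=O(d\log(n_0/d)).$$
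Each Split in step 2 takes $O(|P|)$ time and lowers $\Pi$ by at least $|P|/2$, which pays for it. ∎

**Lemma 4.3 (Combine).** *Take at most four archives of class $c$ that satisfy A1, with $\operatorname{poly}(c)$ packets and at most $2^{c+1}$ members in total. In $\operatorname{poly}(c)$ time they can be replaced by one archive of class $c+1$ that satisfies A1 and A2. Each new packet is a concatenation of old packets, and $\Pi$ does not increase.*

*Proof.* The functions $E$, $R$, and $W$ are additive, so the union satisfies A1 and (4). Let $\varepsilon=\varepsilon_c$, and round each discount up to a multiple of $\varepsilon$. Discounts remain at most $1$ because $1/\varepsilon$ is an integer. The rounding does not increase $\Pi$, and by (4) it increases $E(t)$ by at most $4\varepsilon R(t)$.

For each discount value, list the packets with that discount in order of floor. Group each list greedily as follows. Start a group at the first unused packet $P$, and let $M$ be the total size of the list up to and including $P$. Add subsequent packets as long as their total size is at most $\varepsilon M$. Concatenate the group into one packet with the floor and discount of $P$. Finally, sort all the resulting packets by floor.

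From one group to the next, $M$ grows by a factor greater than $1+\varepsilon$. Each of the at most $1/\varepsilon$ lists thus yields $O((c+1)/\varepsilon)$ packets. This proves A2.

Fix $t$. In each list, at most one group contains both a floor below $t$ and a floor at least $t$. At most $\varepsilon M$ members of that group have their floor moved below $t$, and the $M$ members defining this bound were already counted in $W(t)$. Summing over the lists, grouping increases $E(t)$ by at most $\varepsilon W(t)\le5\varepsilon R(t)$. The total increase is at most $9\varepsilon R(t)$, which gives A1 for class $c+1$. ∎

In our heap every Refresh is followed by a Combine, so discounts are always rationals of $O(w)$ bits.

## 5 Selection with merge

A heap $h$ consists of a base heap $Q$ and a list of archives. Every element of $h$ is a member of exactly one archive. An element is *active* if it is also stored in $Q$, under its current key. When we activate an element, we record its packet.

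The archives of $h$ do not change until $h$ is merged into another heap. In particular, they retain deleted members and outdated keys. Each archive $A$ keeps a list of its decreased and deleted members, the number $d_A$ of deleted members, and a cursor at position $5d_A+1$. A member that is decreased and later deleted counts only as deleted.

The *weight* $m(h)$ is the number of insertions made into $h$ and into the heaps merged to form it. We maintain two invariants.

- **M1:** An undeleted member of $A$ is active if its key differs from its archived key or its position is at most $5(d_A+1)$.
- **M2:** The classes $c(A)$ satisfy $2^{c(A)}\le m(h)$ and $\sum_A2^{c(A)}\le2m(h)$.

To *install* an archive, we add it to the list, point its packets to it, and activate its first five members, or all of them if there are fewer. We assume for now an operation `Locate(x)` that returns the packet of an inactive element $x$.

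**Lemma 5.1.** *Given M1, `SelectK(k)` takes $O(k)$ worst-case time.*

*Proof.* Let $S$ consist of the $\min(k,|Q|)$ smallest elements of $Q$. For each archive $A$ with a member in $S$, form a *row* listing the floors at positions $5d_A+1,5d_A+2,\dots$, padded with $+\infty$. There are at most $k$ rows, and they can be read from the cursors.

Find the $5k$ smallest entries by Theorem 2.1. The candidates are the elements of $S$ and the inactive, undeleted members at the chosen positions. Return the $k$ smallest candidates. All of this takes $O(k)$ time.

For correctness, let $x$ be among the $k$ smallest elements of $h$. If $x$ is active, then $x\in S$. Suppose instead that $x$ is an inactive member of $A$.

We first show that $A$ has a row. By (4), the $j$ smallest archived keys of $A$ occupy positions at most $5j$. Let $y$ be the undeleted member of $A$ with the smallest archived key. Its position is at most $5(d_A+1)$, so it is active. Its current key is smaller than that of $x$, and hence $y\in S$.

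Now choose $t$ so that exactly $k$ current keys of $h$ are below $t$. By (4), the number of entries below $t$ in the row of an archive $A'$ is
$$\max\{0,W_{A'}(t)-5d_{A'}\}\le5\max\{0,R_{A'}(t)-d_{A'}\}.$$
At least $R_{A'}(t)-d_{A'}$ undeleted members of $A'$ have current keys below $t$. The rows therefore have at most $5k$ entries below $t$ in total, and all of these are chosen. The position of $x$ exceeds $5d_A$ by M1, and its floor is below $t$. So $x$ is a candidate. ∎

**Theorem 5.2.** *Excluding the cost of `Locate`, all bounds in the table of Theorem 1.1 hold deterministically. `DecreaseKey` calls `Locate` at most once, and a deletion of $k$ elements calls it at most $k$ times.*

*Proof.* `Insert` installs a one-member archive of class $0$, with the new key as floor and with discount $1$.

`DecreaseKey` locates and activates the element if it is inactive. It then decreases the key in $Q$ and records the change.

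`Delete` locates and activates its inactive arguments, deletes all $k$ arguments from $Q$, and records the changes. It then advances the cursors and restores M1 with at most $5k$ activations. By Theorem 3.2, these three operations meet their bounds.

For `Merge`, let $m=m(h_1)\le m(h_2)$. If $m=0$, return $h_2$. Otherwise put $C=\lfloor\log_2m\rfloor$ and proceed as follows.

1. Deactivate the elements of $h_1$, discard its base heap, and Refresh each of its archives.
2. For $c=0,\dots,C-1$, Combine the archives of class $c$ in pairs. If one is left over, apply Combine to it alone.
3. Combine all archives of class $C$ and install the result in $h_2$.

By M2, no class initially exceeds $C$, and the number of archives in step 3 is $\lceil\sum_A2^{c(A)}/2^C\rceil\le4$. They have at most $m<2^{C+1}$ members, so Lemma 4.3 applies. Since $2^{C+1}\le2m\le m(h_1)+m(h_2)$, the merged heap satisfies M2. Installation establishes M1.

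It remains to pay for merges. Each deactivation is charged to the corresponding activation. The term $O(a)$ of Lemma 4.2 is charged to the decrease-key operations.

The term $O(d\log(n_0/d))$ is charged to deletions. When a deletion removes $k_A$ of the $n_A$ undeleted members of $A$, it deposits $k_A+\log_2\binom{n_A}{k_A}$ credits on $A$. Its total deposit is at most
$$k+\log_2\binom nk=O(k\log(n/k)).$$
The product of these binomial coefficients over the successive deletions from a fixed archive is a multinomial coefficient. It is at least $\binom{n_0}{d}\ge(n_0/d)^d$. Thus $A$ holds at least $d\log(n_0/d)$ credits when it is refreshed.

The remaining cost is an *overhead* of $\operatorname{poly}(c)=O(2^{c/2})$ for each Refresh, Combine, or installation at class $c$. Every refreshed archive enters a Combine of the same class, and the installation follows a Combine. It therefore suffices to bound the sum of $2^{c/2}$ over the calls to Combine. For a large constant $K$, consider the potential
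$$\sum_A2^{c(A)/2}+K\sum_h\sqrt{m(h)}.$$
An insertion increases it by $O(1)$. Combining a pair of class $c$ decreases it by $(2-\sqrt2)2^{c/2}$.

A merge makes at most one other call to Combine per class. The overhead of these calls, together with the increase they cause in the first sum, is $O(\sqrt m)$. Meanwhile $\sum_h\sqrt{m(h)}$ falls by at least $(2-\sqrt2)\sqrt m$. Hence the total overhead is $O(1)$ per insertion. ∎

## 6 Locating packets

Packets are either built from explicit lists of elements or formed by concatenation, so `Locate` is a union-find query. Create a node for each explicitly built packet and point its members to that node. Perform a union at each concatenation, and store the current packet at the root. An element that moves to a newly built packet simply receives a new pointer. None of this compares keys.

**Lemma 6.1.** *`Locate` can be implemented deterministically so that it adds $O(\alpha(N))$ amortized time to `DecreaseKey` and changes no other bound.*

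*Proof.* Give every node one credit when it is created. This changes the bounds of Theorem 5.2 by a constant factor.

Let $q(h)$ count the nodes created for $h$ and for the heaps merged into it. Suppose $q(h)>K'n$ at the start of a deletion. We then replace $h$ by a new heap, into which we insert its $n$ elements from a list kept for this purpose. If the constant $K'$ exceeds the amortized cost of an insertion, the credits on the discarded nodes pay for this. We may therefore assume $q(h)=O(n)$ during a deletion.

Under union by rank, at most $q(h)/2^r$ of these nodes have rank $r$, and ranks increase strictly toward the root. The union of any $k$ root paths thus has at most
$$\sum_{r\ge0}\min(k,q(h)/2^r)=O(k\log(n/k))$$
nodes. A deletion answers all its queries by traversing this union once, storing answers temporarily at the visited nodes and leaving the forest unchanged.

Only `DecreaseKey` performs ordinary finds. The total number of nodes is bounded by the other update work, which is $O(N\log N)$. The first bound of Theorem 2.3 completes the proof. ∎

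To remove the factor $\alpha(N)$, we use the fact that the heap containing the element is given.

**Lemma 6.2.** *`Locate` can be implemented in $O(1)$ expected amortized time, with correct answers always and no change to the other bounds.*

*Proof.* Let $\gamma=\lfloor\frac12\log_2w\rfloor$ and $g=2^\gamma$. Call an archive *low* if its class is at most $\gamma$. Call a heap *light* if its weight is less than $g$, and *heavy* otherwise. By M2, a light heap has only low archives. There are three cases.

*Light heaps.* Give each element an independent random fingerprint of $2\gamma$ bits. Each packet of a low archive stores the fingerprints of its members as a packed string, in any order. A string of $g$ fingerprints fits in $O(1)$ words. In constant time we can concatenate two such strings, find or remove an occurrence of a fingerprint, and test whether the occurrence is unique. The strings can therefore be maintained within the bounds of Section 4.

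A light heap stores the concatenation of the strings of all its packets, and a fusion set of their starting offsets. Installation extends both in constant time per packet.

If the fingerprint of $x$ occurs once, a predecessor query on its offset gives the packet. Otherwise we scan all packets in $O(g)$ time. This happens with probability at most $g/2^{2\gamma}=1/g$, so the expected time is constant. Fingerprints influence no output of the heap, so the estimate holds even if operations depend on earlier outputs.

*Low archives in heavy heaps.* We keep all their undeleted members active, so `Locate` is never called. The activations occur when a heap becomes heavy or when a low archive is installed in a heavy heap. They cost $O(1)$ per inserted element. Indeed, the element stays active until its heavy heap is merged into another heap. It then enters an archive of class at least $\gamma+1$, and its class never decreases.

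*Archives that are not low.* Here we use union-find. When Combine produces an archive of class $\gamma+1$, we create nodes for its packets and set the pointers of its members. This happens at most once per element.

Nodes are now created only by calls to Refresh or Combine at classes $c\ge\gamma$, and each call creates $\operatorname{poly}(c)$ of them. Their total number $q$ is $2^{O(w)}$, so $\log^*q=O(c+1)$ at each such class. In the second bound of Theorem 2.3, the term $q\log^*q$ therefore amounts to $\operatorname{poly}(c)$ per call. It is absorbed by the overhead in Theorem 5.2, leaving $O(1)$ per find. ∎

*Proof of Theorem 1.1.* Theorem 5.2 and Lemma 6.1 give the deterministic time bounds with `Merge`. They also give part 1, since finds make no comparisons. Theorem 5.2 and Lemma 6.2 give part 2. Theorem 3.2 gives the claim in part 3 for heaps that are never merged. ∎

## 7 Conclusion

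A heap can report its $k$ smallest elements in $O(k)$ time while all its other operations keep their optimal amortized bounds. This answers the selection question of [SZ22] deterministically in the comparison model and in expected time on the word RAM.

Three strengthenings remain open. Our updates are amortized, whereas Brodal queues give worst-case updates with the slower $O(k\log(n/k))$ selection. In the presence of merges, we do not know whether decrease-key can take deterministic constant time; in our structure the only obstacle is `Locate`. Finally, our constant-time navigation uses word operations, and we do not know whether the same time bounds are possible on a pointer machine.

## References

- [BFP+73] M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, R. E. Tarjan. Time bounds for selection. *JCSS*, 1973.
- [BGK26] B. A. Berendsohn, E. Gorbachev, L. Kozma. The sync heap: Delete first, ask questions later. arXiv:2608.07134, 2026.
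- [BIRW26] G. S. Brodal, J. Iacono, C. M. Rysgaard, S. Wild. Partition-based simple heaps. arXiv:2603.01206, 2026.
- [Cha00] B. Chazelle. The soft heap: An approximate priority queue with optimal error rate. *JACM*, 2000.
- [CKL+21] G. Cormode, Z. Karnin, E. Liberty, J. Thaler, P. Veselý. Relative error streaming quantiles. *PODS*, 2021.
- [Fre93] G. N. Frederickson. An optimal algorithm for selection in a min-heap. *Information and Computation*, 1993.
- [FSST86] M. L. Fredman, R. Sedgewick, D. D. Sleator, R. E. Tarjan. The pairing heap: A new form of self-adjusting heap. *Algorithmica*, 1986.
- [FT87] M. L. Fredman, R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *JACM*, 1987.
- [FW93] M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. *JCSS*, 1993.
- [HHR+24] B. Haeupler, R. Hladík, V. Rozhoň, R. E. Tarjan, J. Tětek. Universal optimality of Dijkstra via beyond-worst-case heaps. *FOCS*, 2024.
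- [KKZZ19] H. Kaplan, L. Kozma, O. Zamir, U. Zwick. Selection from heaps, row-sorted matrices, and X+Y using soft heaps. *SOSA*, 2019.
- [KST02] H. Kaplan, N. Shafrir, R. E. Tarjan. Meldable heaps and Boolean union-find. *STOC*, 2002.
- [PT14] M. Pătraşcu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. *FOCS*, 2014.
- [ST86] D. D. Sleator, R. E. Tarjan. Self-adjusting heaps. *SIAM Journal on Computing*, 1986.
- [SW20] B. Sandlund, S. Wild. Lazy search trees. *FOCS*, 2020.
- [SZ22] B. Sandlund, L. Zhang. Selectable heaps and optimal lazy search trees. *SODA*, 2022. arXiv:2011.11772.
- [Tar75] R. E. Tarjan. Efficiency of a good but not linear set union algorithm. *JACM*, 1975.
- [TvL84] R. E. Tarjan, J. van Leeuwen. Worst-case analysis of set union algorithms. *JACM*, 1984.
- [ZW07] Q. Zhang, W. Wang. An efficient algorithm for approximate biased quantile computation in data streams. *CIKM*, 2007.
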